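\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\MPC}{\textsf{MPC}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\head}{\operatorname{head}}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\nxt}{\operatorname{next}}

\title{Optimal Binary Search Trees in Constant\\ Massively Parallel Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An optimal binary search tree answers a given collection of queries with the
fewest comparisons. Constructing one contains optimal alphabetic
(order-preserving) coding, which in turn contains Huffman coding. In the
massively parallel computation (\MPC) model, Im, Moseley, and Sun approximate
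the optimal tree in $O(1)$ rounds, and Seddighin and Seddighin recently solved
the Huffman case exactly in $O(\log\log n)$ rounds. The standard exact method
for the general problem takes $\Theta(\log n)$ rounds and quadratic total memory.

We solve the general problem exactly in a constant number of rounds. For every
constant $\epsilon>0$ and an input of length $n$, our deterministic algorithm
uses $O_\epsilon(1)$ rounds, $O(n^\epsilon)$ memory per machine, and
$O(n^{1+\epsilon})$ total memory and computation. When the input is a list of
$m$ polynomially bounded frequencies, it uses $O_\epsilon(1)$ rounds,
$O(m^\epsilon)$ memory per machine, and $O(m^{2+\epsilon})$ total memory and
computation, and it can also enforce any limit on the height of the tree.
\end{abstract}

\section{Introduction}

Building a best possible tree from frequencies is a classical task in data
structures and compression. It comes in three levels of generality. Huffman
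coding~\cite{huffman} may arrange the characters at the leaves in any order.
Alphabetic coding~\cite{hutucker} must keep them in a prescribed order, so that
encoded strings can be compared without decoding. The optimal binary search tree
problem~\cite{knuth} also puts frequencies on the internal nodes. The first two
problems have $O(m\log m)$-time algorithms for $m$ frequencies. The third is
solved by Knuth's $O(m^2)$-time dynamic program~\cite{knuth,yao}.

In the \MPC{} model, the input is spread over machines that each hold a small
part of it. The machines alternate between local computation and communication,
and the main measure is the number of communication rounds. Im, Moseley, and
Sun~\cite{ims} made optimal search trees a central example in their study of
dynamic programming in this model. They obtained a $(1+\delta)$-approximation in
$O(1)$ rounds. Seddighin and Seddighin~\cite{ss} gave an exact algorithm for
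Huffman coding. On a text of length $n$ it takes $O_\epsilon(\log\log n)$ rounds,
with $\widetilde O(n^\epsilon)$ local and $\widetilde O(n)$ total memory. It
relies on Kraft's inequality and on Huffman's greedy rule, and both depend on
the freedom to reorder characters.

We show that exact optimization takes constantly many rounds at all three
levels. Two direct approaches indicate what has to be overcome.

\paragraph{Trivial Approach 1.}
Collect the frequencies on one machine and run Knuth's algorithm. This takes
$O(1)$ rounds, but the machine must store all $m$ frequencies, and $m$ can be
linear in $n$. For Huffman coding it suffices to store how often each frequency
occurs~\cite{ss}. Here their order matters, so this compression is unavailable.

\paragraph{Trivial Approach 2.}
Some optimal tree has height $O(\log n)$. The optimal costs of all key intervals
under height limit $h+1$ follow from those under limit $h$ by a min-plus product
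of Monge matrices, as in Atallah et al.~\cite{atallah}. One product takes $O(1)$
rounds, so this approach takes $\Theta(\log n)$ rounds. Its tables have
$\Theta(m^2)$ entries.

\paragraph{Our Approach.}
We advance by $\Omega(\log n)$ levels at once. These levels unfold into one
product of polynomially many Monge matrices, which we evaluate in $O(1)$ rounds.
A sparse representation then replaces the quadratic tables.

\begin{center}\small
\begin{tabular}{@{}llll@{}}
\toprule
Algorithm & Problem & Solution & Rounds\\
\midrule
Seddighin--Seddighin~\cite{ss} & Huffman codes & exact & $O(\log\log n)$\\
Im--Moseley--Sun~\cite{ims} & search trees & approximate & $O(1)$\\
Level by level, after~\cite{atallah} & search trees & exact & $O(\log n)$\\
Corollary~\ref{cor:main} & search trees and both kinds of codes & exact & $O(1)$\\
\bottomrule
\end{tabular}
\end{center}

On the PRAM, exact algorithms with nearly quadratic work, and with subquadratic
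work in special cases, appear in~\cite{kr,klr}. Their parallel time is polynomial
in $m$.

\section{Preliminaries}

\paragraph{Search trees.}
There are keys $1,\dots,m$ and gaps $0,\dots,m$, where gap $x$ lies between keys
$x$ and $x+1$. They have nonnegative integer frequencies $p_x$ and $q_x$,
respectively. Put $W=m+\sum_xp_x+\sum_xq_x$. A \emph{search tree} is a full
binary tree with the keys at its internal nodes and the gaps at its leaves, in
symmetric order. The root has depth $0$, and the height is the largest depth of
a leaf. The cost of the tree is
\[
 \sum_{x=1}^m p_x\bigl(\operatorname{depth}(\text{key }x)+1\bigr)
 +\sum_{x=0}^m q_x\operatorname{depth}(\text{gap }x).
\]
Alphabetic coding is the case in which all $p_x$ vanish and the gaps are the
characters. Huffman coding is alphabetic coding with the characters sorted by
frequency.

\paragraph{Model and parameters.}
Words have $O(\log W)$ bits. With $W^{\Omega(1)}$ local memory, one can sort
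$W^{O(1)}$ records deterministically in $O(1)$ rounds, using linear total memory
and $O(\log W)$ operations per record. The same holds for prefix sums, minima of
groups, and batches of lookups or predecessor searches~\cite{goodrich,gsz}.

Fix $0<\epsilon\le1$. Constants may depend on $\epsilon$, and we assume that $W$
exceeds a sufficiently large constant. Let $B=\lceil W^{\epsilon/24}\rceil^2$.
Let $d$ be the least integer with $B^d\ge W^3$, and let $k$ be the largest power
of two with $k^{20d}\le B$. Thus $d=O(1)$ and $k=W^{\Omega(1)}$.

\emph{Every procedure below is deterministic and runs in $O(1)$ rounds with
$O(B^3)$ local memory.} We therefore state only its \emph{work}: the number of
records it passes to these primitives, plus its local operations. Work bounds
the total memory, and it bounds the total computation up to a factor
$O(\log W)$. Independent calls run in parallel. Matrices are accessed by batches
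of entry queries. A query counts as one unit of work until we specify how it is
answered.

\paragraph{Monge matrices.}
A matrix is \emph{Monge} if $M(i,j)+M(i',j')\le M(i,j')+M(i',j)$ for $i<i'$ and
$j<j'$. The property survives restriction, transposition, adding constants to
rows or columns, and the product $(M\otimes M')(i,j)=\min_y M(i,y)+M'(y,j)$.
The first row that minimizes a column is a nondecreasing function of the column.

A sequence of Monge matrices gives the edge lengths of a layered graph. For
paths $P,Q$ spanning the same layers, let $P\wedge Q$ and $P\vee Q$ take the
smaller and the larger node in each layer. Summing the Monge inequality gives
\begin{equation}\label{eq:uncross}
 \len(P\wedge Q)+\len(P\vee Q)\le\len(P)+\len(Q).
\end{equation}

\paragraph{Three standard routines.}
Each applies to index ranges of size at most $B^d$.
\begin{itemize}
\item \emph{Search.} A $B$-ary search finds where a monotone predicate changes
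with $O(B)$ evaluations.
\item \emph{Column minima.} For an $N\times N$ Monge matrix these take $O(NB)$
work. Solve $B$ evenly spaced columns, then repeatedly divide the spacing by
$B$. A new column reads only the rows between the minimizers of its solved
neighbors.
\item \emph{Range queries.} A $B$-ary range tree returns the maximum of an array
interval, or the number of stored points in a quadrant. A batch takes $O(B)$ work
per query, plus work linear in the stored data.
\end{itemize}

\section{Our Results and Techniques}

\begin{theorem}\label{thm:main}
For every constant $\epsilon>0$, a deterministic \MPC{} algorithm constructs an
optimal search tree in $O_\epsilon(1)$ rounds with $O(W^\epsilon)$ memory per
machine. Its total memory and computation are $O(W^\epsilon\min\{W,m^2\})$.
An optimal tree subject to any feasible height limit can be constructed with the
same rounds and local memory, and $O(W^\epsilon m^2)$ total memory and computation.
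\end{theorem}

\begin{corollary}\label{cor:main}
For every constant $\epsilon>0$, the following take $O(1)$ rounds.
\begin{enumerate}
\item Given keys and queries of total length $n$, construct an optimal search
tree. Given a text of length $n$, construct an optimal alphabetic code or a
Huffman code. The local memory is $O(n^\epsilon)$, and the total memory and
computation are $O(n^{1+\epsilon})$.
\item Given frequencies bounded by a fixed polynomial in $m$, construct any of
these, with or without a height limit. The local memory is $O(m^\epsilon)$, and
the total memory and computation are $O(m^{2+\epsilon})$.
\end{enumerate}
\end{corollary}

For the first part, obtain the frequencies by sorting and note that $W\le2n$.
For the second, $W=m^{O(1)}$, so it suffices to rescale $\epsilon$. The number of
rounds in Theorem~\ref{thm:main} is $(2/\epsilon)^{O(1/\epsilon)}$. For Huffman
coding alone, the algorithm of~\cite{ss} uses less total memory than ours. We
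make no claim of $O(m^\epsilon)$ local memory for superpolynomial frequencies.

The proof has three parts.
\begin{itemize}
\item \textbf{Search Trees as Monge Products} (Section~\ref{sec:reduction}).
The leaves obstruct a direct unfolding of Knuth's recurrence, because a leaf can
end the recursion at any level. We charge the left steps above each leaf to the
next key, and its right steps to the previous key. What remains is to align the
keys with the nodes of a complete binary tree. This alignment is a product of
Monge matrices in which only $O(\log^2W)$ different subproducts are needed.

\item \textbf{Layered Monge Paths} (Section~\ref{sec:paths}).
We compute one row of a product of $k$ Monge matrices by improving distance
estimates in phases. Nearly shortest paths use edges in a band of each matrix.
Along either boundary of the band, a path is confined to a narrow corridor that
can be found in advance. A path that changes boundaries in the wrong order can be
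rerouted through one of a few \emph{anchors}. We recurse on the corridors and
connect the anchors on one machine.

\item \textbf{Sparse Products} (Section~\ref{sec:sparse}).
Our matrices can be encoded by permutations of size $\widetilde O(W)$. Knowing
$B+1$ rows of every prefix product splits a product of permutations into $B$
independent smaller products.
\end{itemize}

Several ingredients come from earlier work. Scaling with reduced lengths follows
Gabow~\cite{gabow} and Klein and Subramanian~\cite{ks}. Lemma~\ref{lem:traj}
recurses first on pieces and then on their boundaries, as do the planar graph
algorithms of Holm and T\v{e}tek~\cite{ht} and Chang and Zheng~\cite{cz}. The
permutation encoding, the expansion of weights into unit steps, and alignment
against a recursively described string are due to Tiskin~\cite{tiskin,tiskinbook}.
Koo~\cite{koo} multiplies \emph{two} encoded matrices in $O(1)$ rounds. Used once
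per level, that result would still leave $\Theta(\log W)$ rounds.

\section{Search Trees as Monge Products}\label{sec:reduction}

We begin with a standard rotation argument.

\begin{lemma}\label{lem:height}
Some optimal tree has height at most $H_0=\lceil6\log_2W\rceil+4$.
\end{lemma}
\begin{proof}
Multiply all frequencies by $m^2+1$ and add one to each key frequency. The added
ones contribute at most $m^2$ to any cost. Hence an optimal tree for the new
frequencies is optimal for the old ones.

In such a tree, let $w(u)$ be the total new frequency in the subtree of $u$.
Suppose key $z$ is a grandchild of key $u$. A single rotation (if $z$ is an outer
grandchild) or a double rotation (otherwise) raises everything in the subtree of
$z$. It lowers by one level only $u$ and the subtree of its other child.
Optimality gives $w(z)\le w(u)-w(z)$. So $w$ at least halves every two levels.
It is at most $2W^3$ at the root and at least $1$ at every key.
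\end{proof}

Let $l_x$ and $r_x$ count the left and right steps from the root to key $x$. Define
\[
 \gamma_x(l,r)=p_x(l+r+1)+q_{x-1}(l+1)+q_x(r+1).
\]

\begin{lemma}\label{lem:identity}
Every search tree has cost $\sum_{x=1}^m\gamma_x(l_x,r_x)$.
\end{lemma}
\begin{proof}
If $x\ge1$, the last right step toward gap $x$ leaves key $x$, so the path has
$r_x+1$ right steps. If $x<m$, its last left step leaves key $x+1$, so it has
$l_{x+1}+1$ left steps. The path to gap $0$ has no right steps, and the path to
gap $m$ has no left steps. Sum over the gaps.
\end{proof}

Call the $2^H-1$ internal nodes of the complete binary tree of height $H$
\emph{slots}, and number them in symmetric order. A slot has \emph{type} $(l,r)$
if it is reached by $l$ left and $r$ right steps. A \emph{placement} maps some of
the keys to slots in a strictly increasing way. Key $x$ costs $\gamma_x(l,r)$ in a
slot of type $(l,r)$, and it costs a penalty $\mu_x$ if it is unplaced. We use two
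settings.
\begin{itemize}
\item Without a height limit, $H=H_0$ and
$\mu_x=(H+\lceil\log_2(m+1)\rceil)(p_x+q_{x-1}+q_x)+1$.
\item With a feasible limit $L$, we take $H=\min\{L,H_0\}$ and $\mu_x=2HW+1$.
\end{itemize}
In both settings, $\mu_x$ exceeds the cost of key $x$ in every slot.

\begin{lemma}\label{lem:placement}
Every optimal placement places all keys, and its cost equals that of an optimal
tree. It can be converted into an optimal tree with $O(mH)$ work.
\end{lemma}
\begin{proof}
A tree of height at most $H$ is a placement of the same cost, by
Lemma~\ref{lem:identity}. By Lemma~\ref{lem:height}, the best placement therefore
costs no more than the best tree.

Conversely, let a placement occupy slots $a_1<\dots<a_u$, and set $a_{u+1}=2^H$.
Move the key in $a_i$ to the shallowest slot $a_i'$ of $[a_i,a_{i+1})$. The
shallowest slot of an interval is the lowest common ancestor of its slots. So the
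move increases neither $l$ nor $r$. For $i<j$, the shallowest slot of
$[a_i,a_{j+1})$ is one of $a_i',\dots,a_j'$, and hence it is the lowest common
ancestor of $a_i'$ and $a_j'$. The occupied slots are now closed under lowest
common ancestors. Joining each to its nearest occupied proper ancestor gives a
search tree on the placed keys. It has height at most $H$, and again no $l$ or
$r$ increases. Each key finds its parent by at most $H$ lookups.

It remains to exclude unplaced keys. In the second setting, a single penalty
exceeds the cost of every complete placement, and a complete placement exists.
In the first setting, replace leaves of the tree just built by balanced trees on
the runs of unplaced keys. The placed keys do not move. An inserted key $x$ has
$l_x+r_x+1\le H+\lceil\log_2(m+1)\rceil$, so it contributes less than $\mu_x$.
The resulting tree is strictly cheaper than the placement, which therefore was
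not optimal.
\end{proof}

For a sequence $\Gamma$ of slots and $0\le i,j\le m$, let $K_\Gamma(i,j)$ be the
least cost of a placement of keys $i+1,\dots,j$ into $\Gamma$. It is $0$ when
$i\ge j$. Write $z_i=\mu_1+\dots+\mu_i$.

\begin{lemma}\label{lem:matrices}
The matrices $K_\Gamma$ are Monge and satisfy
$K_{\Gamma\Gamma'}=K_\Gamma\otimes K_{\Gamma'}$. Moreover,
\begin{equation}\label{eq:lipschitz}
 0\le K_\Gamma(x-1,j)-K_\Gamma(x,j)\le\mu_x,\qquad
 0\le K_\Gamma(i,y)-K_\Gamma(i,y-1)\le\mu_y .
\end{equation}
\end{lemma}
\begin{proof}
Costs are nonnegative, and an additional key can be left unplaced. This
gives~\eqref{eq:lipschitz}. For $i\le j$, a placement into $\Gamma\Gamma'$ splits
the keys at some $y\in[i,j]$. By monotonicity, indices outside $[i,j]$ do not
lower the product. For $i>j$, the choice $y=i$ gives $0$. This proves the product
formula.

For the empty sequence, $K(i,j)=\max\{z_j-z_i,0\}$ is Monge. For one slot of type
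$(l,r)$ and $i\le j$,
\begin{equation}\label{eq:slot}
 K(i,j)=z_j-z_i-\max_{i<x\le j}\bigl(\mu_x-\gamma_x(l,r)\bigr),
\end{equation}
where an empty maximum is $0$. Take $i<i'$ and $j<j'$. If $i'\le j$, the terms
$z$ cancel in the Monge inequality. It then says that the maxima over the union
and the intersection of two intervals sum to at most the maxima over the
intervals themselves, which is true. If $i'>j$, then $(i,j]$ and $(i',j']$ are
disjoint, possibly empty, subsets of $(i,j']$. Restricting a placement gives
$K(i,j)+K(i',j')\le K(i,j')$, as required. The product formula handles longer
sequences.
\end{proof}

Let $K_{l,r}$ be the matrix of all slots in a subtree whose root has type
$(l,r)$, and let $S_{l,r}$ be the matrix of that root alone. Then
\begin{equation}\label{eq:grammar}
 K_{l,r}=K_{l+1,r}\otimes S_{l,r}\otimes K_{l,r+1}\qquad(l+r<H).
\end{equation}
For $l+r=H$ the subtree has no slots. The optimal cost is $K_{0,0}(0,m)$.

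\section{Layered Monge Paths}\label{sec:paths}

Consider ordered layers $V_0=\{s\},V_1,\dots,V_\kappa$, where $\kappa\le k$. Each
$i\in V_{t-1}$ has an edge to each $j\in V_t$. Its length $M_t(i,j)$ is an
integer, and $M_t$ is Monge. Let $f(v)$ be the distance from $s$ to $v$.

\begin{theorem}\label{thm:paths}
Suppose every layer has at most $N\le W^3$ nodes and every path has length in
$[-W^4,W^4]$. Then all distances $f(v)$, and a shortest path to a given node, can
be computed with $O(NB^5)$ work.
\end{theorem}

\subsection{Following monotone maps}

\begin{lemma}\label{lem:traj}
Let $\phi_t:V_t\to V_{t-1}$, for $1\le t\le\kappa$, be nondecreasing maps between
layers of size at most $N\le B^d$. The sequence of successive images of every
node, called its trajectory, can be computed with $O(NB)$ work.
\end{lemma}
\begin{proof}
If $N\le B$, use one machine. Otherwise cut each layer into at most $B$ blocks of
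$\lceil N/B\rceil$ consecutive nodes, the last possibly shorter. Mark the first
block and every $\sqrt B$-th block after it. Proceeding from the last layer to
the first, also mark each block containing the image of the first node of a
marked block. One machine can do this from $O(kB)$ images. Nodes in marked blocks
are \emph{portals}. Cutting just before each marked block divides a layer into
$O(k\sqrt B)$ \emph{cells} of size $O(N/\sqrt B)$. A layer has $O(kN/\sqrt B)$
portals.

For a cell $C$, all nodes whose image is a non-portal of $C$ lie in one cell.
Otherwise two such nodes $y,y''$ satisfy $y<y'\le y''$ for the first node $y'$ of
some marked block. Then $\phi(y')$ is a portal of $C$, so it lies in the first
block of $C$. So does $\phi(y)\le\phi(y')$, a contradiction. Call this one cell
$\nxt(C)$, choosing it arbitrarily if there are no such nodes.

For each cell $C$, recurse on the layers $C,\nxt(C),\nxt(\nxt(C)),\dots$. Move
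any image that falls outside its cell to the nearest end of that cell, which
keeps the maps nondecreasing. Check the returned trajectories against $\phi$, and
keep the longest correct initial part for each node. Suppose a true trajectory is
$y_t,y_{t-1},\dots$, and $y_{t-1},\dots,y_a$ are non-portals. The call for the
cell of $y_a$ then reproduces $y_t,\dots,y_a$. After one more application of
$\phi$, every node therefore knows its trajectory up to the next portal or to
layer $0$.

The portals and their partial trajectories form a set that is closed under
$\phi$ and has $O(k^2N/\sqrt B)$ nodes per layer. Recurse on this set and
concatenate trajectories.

There are two successive batches of calls. Each call has width at most
$N/B^{1/4}$, so the recursion has depth at most $4d$. The sum of the widths grows
by a factor $O(k^2)$ per level. The work is $O(k^{8d+4}N)=O(NB)$.
\end{proof}

\subsection{Reduced lengths and corridors}

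To prove Theorem~\ref{thm:paths}, round $N$ up to a power of $B$. If $N\le B$,
one machine reads the whole graph. Otherwise we maintain values $g(v)$, each the
length of an actual path from $s$ to $v$, such that
\[
 f(v)\le g(v)\le f(v)+\Delta .
\]
Initially we use the path through the first node of every earlier layer, and
$\Delta=2W^4$. A \emph{phase} replaces $\Delta$ by $\Delta/k$. After $O(1)$
phases we have $\Delta<1$, and so $g=f$. We now describe one phase. Set
\[
 D=k\Delta,\qquad \eta=\Delta/k^2 .
\]

Using column and row minima, compute
\[
 \beta_t(j)=\min_i\bigl(g(i)+M_t(i,j)\bigr),\qquad
 \alpha_t(i)=\min_j\bigl(M_t(i,j)-\beta_t(j)\bigr),
\]
and put $A_t(i,j)=M_t(i,j)-\alpha_t(i)-\beta_t(j)$. This matrix is Monge and
nonnegative, and every row has a zero. We also have $\alpha_t(i)\ge-g(i)$, with
equality if $i$ attains some $\beta_t(j)$. In that case $A_t(i,j)=0$, so every
column has a zero as well.

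For $y\in V_t$ with $0<t<\kappa$, let
$\omega(y)=\beta_t(y)+\alpha_{t+1}(y)+\Delta$. Since $\beta_t(y)\ge f(y)$, we have
$\omega(y)\ge0$. The \emph{reduced length} of a path $Q=(Q_a,\dots,Q_b)$ is
\begin{align}
 \red(Q)&=\sum_{a<t\le b}A_t(Q_{t-1},Q_t)+\sum_{a<t<b}\omega(Q_t)\notag\\
 &=\len(Q)-\alpha_{a+1}(Q_a)-\beta_b(Q_b)+(b-a-1)\Delta.\label{eq:red}
\end{align}
All terms in the first line are nonnegative. Since $\alpha_1(s)=0$, a path from
$s$ to $v$ of length at most $f(v)+\Delta$ has reduced length at most $D$.

Call an edge $(i,j)$ \emph{short} if $A_t(i,j)\le D$. Let $\rho(j)$ be the first
node with a short edge to $j$, and let $\lambda(i)$ be the first node with a short
edge from $i$.

\begin{lemma}\label{lem:band}
The short edges in any row or column form an interval. The maps $\rho$ and
$\lambda$ are nondecreasing on each layer.
\end{lemma}
\begin{proof}
By symmetry, consider columns and $\rho$, and write $A=A_t$. Let $i_1<i<i_2$, with
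$(i_1,j)$ and $(i_2,j)$ short, and choose $j'$ with $A(i,j')=0$. The Monge
inequality and nonnegativity give $A(i,j)\le A(i_1,j)$ if $j'\le j$, and
$A(i,j)\le A(i_2,j)$ if $j'\ge j$. So $(i,j)$ is short.

Next let $j<j'$, put $i=\rho(j')$, and choose $i'$ with $A(i',j)=0$. If $i'\le i$,
then $\rho(j)\le i$. Otherwise $A(i,j)\le A(i,j')+A(i',j)\le D$, and again
$\rho(j)\le i$.
\end{proof}

We know a zero in every row and column, so searches compute $\rho$ and $\lambda$.

We now choose two sets of \emph{samples}, $Y$ and $X$. Both start with every
$(N/B)$-th node and the last node of each layer. A set of samples cuts a layer
into \emph{cells}, each ending at a sample and having at most $N/B$ nodes. Write
$\lceil y\rceil_X$ for the first node of $X$ at or after $y$, and likewise for $Y$.
\begin{enumerate}
\item Close $Y$ under $\lambda$, and define $\head(y)=\lceil\lambda(y)\rceil_Y$.
\item Add to $X$ the last node of every maximal interval on which $\head$ is
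constant.
\item Close $X$ under $\rho$, and define $\tail(y)=\lceil\rho(y)\rceil_X$.
\end{enumerate}
Lemma~\ref{lem:traj} computes both closures. Each layer has $O(kB)$ nodes of $Y$
and $O(k^2B)$ nodes of $X$. The map $\head$ is constant on every $X$-cell.

A short edge $(i,j)$ is \emph{$X$-bound} if $i<\tail(j)$. It is \emph{$Y$-bound}
if $j<\head(i)$. An edge may have both properties or neither. By
Lemma~\ref{lem:band}, a short edge $(i,j)$ satisfies
\begin{equation}\label{eq:slack}
\begin{aligned}
 \text{not $X$-bound}&\ \Longrightarrow\
   \tail(j)\le i\ \text{ and }\ (\tail(j),j)\text{ is short},\\
 \text{not $Y$-bound}&\ \Longrightarrow\
   \head(i)\le j\ \text{ and }\ (i,\head(i))\text{ is short}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:corridor}
For an $X$-bound edge $(i,j)$, the $X$-cell of $i$ determines the $X$-cell of $j$.
For a $Y$-bound edge, the $Y$-cell of $j$ determines the $Y$-cell of $i$.
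\end{lemma}
\begin{proof}
Let $(i,j)$ be $X$-bound. Then $\rho(j)\le i<\tail(j)$, so
$x=\lceil i\rceil_X$ equals $\tail(j)$. Every sample before $j$ has $\rho$-image
at most $\rho(j)<x$. The image of $\lceil j\rceil_X$ is a sample at or after
$\rho(j)$, so it is at least $x$. Thus $\lceil j\rceil_X$ is the first sample in
its layer whose image is at least $x$. The other claim is symmetric.
\end{proof}

The rule in this proof gives each $X$-cell a successor in the next layer. If no
sample qualifies, we take the last cell. Iterating the rule gives the
\emph{forward corridor} of a cell, or of a node in it. The corridor contains every
path of $X$-bound edges that starts in the cell. \emph{Backward corridors} are
defined from $Y$-cells in the same way. They contain the paths of $Y$-bound edges
that end in a given cell. A corridor has width at most $N/B$, so we can compute
distances inside it recursively.

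\subsection{Anchors}

A \emph{probe} is a pair $(i,C)$, where $C$ is an $X$-cell in some layer $a+1$ and
$i=\tail(y)$ for some $y\in C$. Since $\tail$ is nondecreasing, each layer has
$O(k^2B)$ probes. For every probe, recursively compute the distances from $i$
along paths whose remaining nodes lie in the forward corridor of $C$.

Fix a probe and a layer $b$ with $a+2\le b\le\kappa$. Let $C'$ be the cell of the
corridor in layer $b-1$, and let $j$ be the value of $\head$ on $C'$. For
$y\in C'$, let $h(y)$ be the least reduced length of a path from $i$ to $j$ whose
inner nodes lie in the corridor and include $y$. Equation~\eqref{eq:red} gives
$h(y)$ from the computed distances. Group the nodes with $h(y)\le3D$ by the value
of $\lfloor h(y)/\eta\rfloor$. Declare the last node of each group an
\emph{anchor}.

There are $O(k^3B)$ probes, at most $k$ choices of $b$, and $O(k^3)$ groups. Hence
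there are $O(k^7B)$ anchors.

\begin{lemma}\label{lem:anchors}
For every node $v\ne s$, some path $P$ from $s$ to $v$ of length at most
$f(v)+\Delta/k$ has the following form. When $P$ is cut at its anchors, each piece
consists of zero or more $X$-bound edges, one further edge, and zero or more
$Y$-bound edges, in that order.
\end{lemma}
\begin{proof}
Choose $P$ to minimize its length minus $\eta$ times its number of anchors. Then
$\len(P)\le f(v)+k\eta=f(v)+\Delta/k$. Hence $\red(P)\le D$, and all its edges are
short.

Suppose a piece does not have the stated form. Then it has an edge that is not
$X$-bound, followed later by an edge that is not $Y$-bound. Choose such edges
$(P_a,P_{a+1})$ and $(P_{b-1},P_b)$ as close together as possible. We have
$b\ge a+2$, all edges between them are $X$-bound, and none of
$P_{a+1},\dots,P_{b-1}$ is an anchor.

Put $i=\tail(P_{a+1})$, $y=P_{b-1}$, and $j=\head(y)$. By~\eqref{eq:slack},
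$i\le P_a$ and $j\le P_b$. The node $i$ and the $X$-cell of $P_{a+1}$ form a
probe, whose corridor contains $P_{a+1},\dots,P_{b-1}$. Consider the path
$(i,P_{a+1},\dots,P_{b-1},j)$. Its first and last edges are short, and its other
reduced terms occur in $\red(P)$. Thus $h(y)\le3D$. The group of $y$ has an
anchor $y^*\ge y$ with $h(y^*)<h(y)+\eta$. Let $Q$ be a path attaining $h(y^*)$.

Write $R=(P_a,\dots,P_b)$. The path $R\wedge Q$ goes from $i$ to $j$, has its
inner nodes in the corridor, and passes through $y$. It has the same endpoints as
$Q$, so
\[
 \len(Q)-\len(R\wedge Q)=\red(Q)-\red(R\wedge Q)\le h(y^*)-h(y)<\eta .
\]
By~\eqref{eq:uncross}, $\len(R\vee Q)<\len(R)+\eta$. The path $R\vee Q$ has the
endpoints of $R$ and passes through $y^*$. Substituting it for $R$ gains an
anchor, loses none, and adds less than $\eta$ to the length. This contradicts the
choice of $P$.
\end{proof}

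\subsection{Completing a phase}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Regard $s$ as an additional anchor. After finding the anchors, perform the
following steps.
\begin{enumerate}
\item For each anchor $u$, recursively compute the distances $F_u(\cdot)$ from $u$
in its forward corridor and the distances $G_u(\cdot)$ to $u$ in its backward
corridor. In the layer of $u$, each corridor is restricted to $u$ itself.
\item For anchors $u\in V_a$ and $u'\in V_b$ with $a<b$, compute
\[
 c(u,u')=\min_{a<t\le b}\ \min_{i,j}\bigl(F_u(i)+M_t(i,j)+G_{u'}(j)\bigr),
\]
where $i\in V_{t-1}$ and $j\in V_t$ range over the two corridors. For each $t$,
this is a minimum in a Monge matrix with at most $N/B$ rows and columns.
\item Send the $O(k^{14}B^2)=O(B^3)$ values $c(u,u')$ to one machine. It computes
the distances $\hat g(u)$ from $s$ in the acyclic graph on the anchors with these
edge lengths.
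\item Let $g'(i)$ be the minimum of $g(i)$ and all defined values
$\hat g(u)+F_u(i)$. In every layer compute
$g''(j)=\min_i\bigl(g'(i)+M_t(i,j)\bigr)$.
\item For each $Y$-cell in a layer $b$ and each $1\le t\le b$, take layers
$t,\dots,b$ of its backward corridor. Add a source whose edges to layer $t$ have
lengths $g''$, and recurse. The new $g(v)$ is the least distance found for $v$.
\end{enumerate}

Every new value is the length of a path from $s$. Now take the path $P$ of
Lemma~\ref{lem:anchors}. Steps 1--3 account for all its pieces except the last.
Step 4 accounts for the $X$-bound edges and the further edge of the last piece,
and Step 5 accounts for its $Y$-bound edges. Therefore the new $g(v)$ is at most
$\len(P)\le f(v)+\Delta/k$.

Each recursive instance has at most $k$ Monge matrices, which are transposed in
the backward calls. Its path lengths are lengths of paths in the current
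instance, so they remain in $[-W^4,W^4]$. Its entries are entries of the current
matrices or stored values of $g''$.

A phase makes three successive batches of calls: for the probes, for Step 1, and
for Step 5. There are $O(k^7B)$ calls in all, each of width $N/B$. The remaining
work is dominated by Step 2 and is $O(k^{15}B^2N)=O(NB^3)$. There are $O(1)$ phases
and at most $d$ levels of recursion, so the number of rounds is constant. The work
satisfies
\[
 T(N)=O(k^7B)\,T(N/B)+O(NB^3),\qquad T(B)=O(kB^2).
\]
Thus $T(N)=O(k^{7d}NB^3)=O(NB^4)$. Rounding $N$ up contributes another factor $B$.

Finally, map each $j\in V_t$ to the first $i$ minimizing $f(i)+M_t(i,j)$. These
maps are nondecreasing, so Lemma~\ref{lem:traj} produces the shortest paths.
\end{proof}

\section{Sparse Products}\label{sec:sparse}

For a permutation $\pi$ of $\{1,\dots,N\}$, define
\[
 R_\pi(i,j)=|\{x>i:\pi(x)\le j\}|\qquad(0\le i,j\le N).
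\]
We use the same notation for partial permutations. The matrix is Monge. One range
query returns an entry, and one search per row recovers $\pi$ from the matrix.
Tiskin~\cite{tiskin} proved that, for permutations $\sigma$ and $\pi$, the matrix
$R_\sigma\otimes R_\pi$ equals $R_{\sigma*\pi}$ for a unique permutation
$\sigma*\pi$. The operation $*$ is associative.

We use the following standard properties of this product. Let
$0=e_0<e_1<\dots=N$, and call the intervals $I_c=(e_{c-1},e_c]$ \emph{blocks}.

\begin{lemma}\label{lem:blocks}
Suppose $\tau$ maps each block to itself.
\begin{enumerate}
\item If $\theta$ does too, then so does $\tau*\theta$, and this product can be
computed separately in each block.
\item If $u$ is increasing on each block, then $\tau*u=u\circ\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e_{c-1}\le i\le e_c$. We have $R_\tau(i,y)=0$ for $y\le e_{c-1}$, and
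$R_\tau(i,y)=y-i$ for $y\ge e_c$. For any $\pi$, increasing $y$ by one decreases
$R_\pi(y,j)$ by $0$ or $1$. So the minimum defining $(R_\tau\otimes R_\pi)(i,j)$ is
attained in $[e_{c-1},e_c]$. This proves the first claim.

For the second, let $(e_{c-1},y^*]$ be the part of $I_c$ on which $u\le j$. For
$y\in[e_{c-1},e_c]$ we have $R_u(y,j)=R_u(e_c,j)+\max\{y^*-y,0\}$. Since
$R_\tau(i,\cdot)$ grows by $0$ or $1$ per step, the minimum is attained at $y^*$.
Its value is $R_\tau(i,y^*)+R_u(e_c,j)=R_{u\circ\tau}(i,j)$.
\end{proof}

Taking singleton blocks shows that the identity is a left unit for $*$.

\begin{lemma}\label{lem:perm}
For $\kappa\le k$ permutations of size $N\le W^2$, the product
$\pi_1*\dots*\pi_\kappa$ can be computed with $O(NB^8)$ work.
\end{lemma}
\begin{proof}
Append fixed points to make $N$ a power of $B$. Instances of size at most $B$ are
solved on one machine. Otherwise use $B$ blocks of equal size.

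We first recall the decomposition for two factors $\sigma$ and
$\pi$~\cite{tiskin,koo}. Let $\sigma^c$ be the part of $\sigma$ with values in
$I_c$, and let $\pi^c$ be the part of $\pi$ with arguments in $I_c$. Renumber each
as a permutation of size $N/B$. Splitting the middle index by blocks gives
\[
 R_{\sigma*\pi}(i,j)=\min_c\bigl(R_\sigma(i,e_{c-1})
   +R_{\sigma^c*\pi^c}(i_c,j_c)+R_\pi(e_c,j)\bigr).
\]
Here $i_c$ counts the elements of $\sigma^{-1}(I_c)$ up to $i$, and $j_c$ counts
those of $\pi(I_c)$ up to $j$. After computing the $B$ smaller products
recursively, we can evaluate an entry with $O(B^2)$ work. Searches then recover
$\sigma*\pi$. The total work is $O(NB^3)$.

For $\kappa$ factors, let $\sigma_t=\pi_1*\dots*\pi_t$, and let $\sigma_0$ be the
identity. Apply Theorem~\ref{thm:paths} to $R_{\pi_1},\dots,R_{\pi_\kappa}$ from
each source $e_c$. This gives rows $e_0,\dots,e_B$ of every $R_{\sigma_t}$. These
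rows determine the sets $\sigma_t(I_c)$, and conversely. Let $u_t$ map each $I_c$
increasingly onto $\sigma_t(I_c)$. Compute all the products $u_{t-1}*\pi_t$ in
parallel.

The matrices $R_{u_{t-1}}$ and $R_{\sigma_{t-1}}$ agree in rows $e_0,\dots,e_B$.
Hence so do their products with $R_{\pi_t}$. It follows that $u_{t-1}*\pi_t$ maps
$I_c$ onto $u_t(I_c)$. Therefore $\theta_t=u_t^{-1}\circ(u_{t-1}*\pi_t)$ preserves
the blocks, and Lemma~\ref{lem:blocks} gives $u_{t-1}*\pi_t=\theta_t*u_t$. Since
$u_0$ is the identity, repeated substitution yields
\[
 \sigma_\kappa=\theta_1*\dots*\theta_\kappa*u_\kappa
 =u_\kappa\circ(\theta_1*\dots*\theta_\kappa).
\]
The last product splits into $B$ independent instances of size $N/B$, on which we
recurse.

The sizes sum to $N$ at each of the $O(1)$ levels. A level takes $O(NB^7)$ work,
including the range queries. The initial padding contributes a factor $B$.
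\end{proof}

\begin{lemma}\label{lem:sparse}
Let $Z=z_m$, and suppose $(k+1)Z\le W^2$. Given $\kappa\le k$ matrices
$K_{\Gamma_1},\dots,K_{\Gamma_\kappa}$ whose entries take $O(B)$ work each, we can
compute $O(kZ)$ points from which one range query returns any entry of their
product. The work is $O(kZB^8)$.
\end{lemma}
\begin{proof}
We first encode each factor $K$ by a partial permutation of size $Z$. The integers
\[
 a(x,y)=K(x-1,y)+K(x,y-1)-K(x-1,y-1)-K(x,y)
\]
are nonnegative. Since $K(m,\cdot)=K(\cdot,0)=0$, we have
$K(i,j)=\sum_{x>i,\,y\le j}a(x,y)$. By~\eqref{eq:lipschitz}, row $x$ of $a$ sums to
at most $\mu_x$, and column $y$ sums to at most $\mu_y$. Each of the at most $Z$
units of $a$ is located by one search in the nondecreasing function
$K(x-1,\cdot)-K(x,\cdot)$.

Write $J_x=(z_{x-1},z_x]$. Form a partial permutation $\psi$ that matches $a(x,y)$
arguments in $J_x$ to values in $J_y$. In each $J_x$, put the unmatched arguments
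first and make $\psi$ decreasing on the rest. In each $J_y$, put the unmatched
values last and make $\psi^{-1}$ decreasing on the rest. Sorting the units of $a$
and matching in reverse order within each pair $(x,y)$ achieves both conditions.

Now $R_\psi(z_i,z_j)=K(i,j)$. Moreover, $R_\psi$ is concave in each coordinate on
each interval $[z_{x-1},z_x]$. In a path through
$R_{\psi_1},\dots,R_{\psi_\kappa}$, we can therefore move the inner nodes one at a
time to points $z_x$ without increasing the length. Hence
\[
 (K_{\Gamma_1}\otimes\dots\otimes K_{\Gamma_\kappa})(i,j)
 =(R_{\psi_1}\otimes\dots\otimes R_{\psi_\kappa})(z_i,z_j).
\]

It remains to complete the partial permutations. Put $o_t=(\kappa-t)Z$. Define a
permutation $\pi_t$ of size $(\kappa+1)Z$ that fixes all points outside
$(o_t,o_t+2Z]$. Inside this interval, put $\psi_t$ on the last $Z$ arguments and the
first $Z$ values. Match its unmatched arguments into the last $Z$ values, and its
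unmatched values to some of the first $Z$ arguments. Match what remains
arbitrarily. For $0\le i,j\le Z$,
\[
 R_{\pi_t}(o_{t-1}+i,\,o_t+j)=R_{\psi_t}(i,j).
\]
The paths $(o_t)_t$ and $(o_t+Z)_t$ have length zero, and no path has negative
length. By~\eqref{eq:uncross}, a path with endpoints between these two can be
moved entirely between them without increasing its length. The required entry is
therefore $R_{\pi_1*\dots*\pi_\kappa}(\kappa Z+z_i,\,z_j)$. Apply
Lemma~\ref{lem:perm}.
\end{proof}

\section{Putting the Pieces Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}: the optimal cost]
Expanding~\eqref{eq:grammar} for $\log_2k-1$ levels expresses $K_{l,r}$ as a product
of at most $k-1$ matrices. Each factor is a single-slot matrix or a subtree matrix
at the bottom of the expansion.

Start with the matrices having $l+r=H$. In each \emph{stage}, decrease $l+r$ by
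$\log_2k-1$, or by less in the final stage, and compute the at most $H+1$ matrices
of the new level in parallel. Since $H=O(\log W)$ and $k=W^{\Omega(1)}$, there are
$O(1)$ stages. Entries of single-slot matrices are range queries,
by~\eqref{eq:slot}.

There are two ways to perform a stage. The first stores full tables and applies
Theorem~\ref{thm:paths} once for each row. All path lengths lie in $[0,W^4]$, for
either choice of penalties. The work is $O(Hm^2B^6)$, including the range queries.
This proves the bound in terms of $m^2$, with or without a height limit.

The second applies when there is no height limit, so that $Z=O(W\log W)$. It stores
each matrix as the point set of Lemma~\ref{lem:sparse}. The work is
$O(HkZB^8)=O(WB^9)$.

We choose the cheaper method. The local memory is $O(B^3)$, and
$B^9\log W=O(W^\epsilon)$, so the stated bounds hold. By
Lemma~\ref{lem:placement}, the entry $K_{0,0}(0,m)$ is the optimal cost.
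\end{proof}

\section{Recovering the Tree and the Codewords}

Keep the matrices from all stages and traverse the stages from the top. A
\emph{task} consists of a subtree of slots and a nonempty interval $(i,j]$ of keys.
The first task has all slots and all keys. The tasks of a stage will have disjoint
key intervals.

For a task, restrict the factors from Section~\ref{sec:together} to the indices
$i,\dots,j$. Theorem~\ref{thm:paths} finds a shortest path $y_0=i,\dots,y_\kappa=j$.
Replace each $y_t$ by $\max_{t'\le t}y_{t'}$. This only shrinks the key intervals,
so by~\eqref{eq:lipschitz} the path remains shortest. Assign the keys
$(y_{t-1},y_t]$ to factor $t$.

These choices extend to an optimal placement, which places every key by
Lemma~\ref{lem:placement}. A single slot therefore receives at most one key, and we
place that key there. A subtree that receives keys becomes a task of the next
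stage. The widths of the tasks in a stage sum to at most $2m$. So the stage takes
$O(mB^6)$ work, in addition to one term linear in the stored matrices.

After $O(1)$ stages all keys are placed, and Lemma~\ref{lem:placement} turns the
placement into an optimal tree. Each key obtains its path from the root by looking
up its at most $H$ ancestor slots. Gap $x$ is the right child of key $x$ if that
position is free, and otherwise it is the left child of key $x+1$. Appending this
last step gives its codeword. This completes the proof of
Theorem~\ref{thm:main}.\qed

\end{document}
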